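# A first-moment proof of exact dimensionality for stationary measures on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Jiao and Xu proved that, for a finitely supported random walk by $C^{1+\alpha}$ circle diffeomorphisms with no invariant probability measure, every ergodic stationary measure is exact dimensional. Its dimension is the Furstenberg entropy divided by the absolute value of the Lyapunov exponent. We give a short proof, valid in class $C^1$, based on Birkhoff's theorem and three first-moment estimates. It uses no differentiation theorem, maximal inequality or Maker theorem, and it proves the negativity of the exponent along the way. We also give short proofs of their dimension formulas involving the random walk entropy.

## 1. Introduction

Let $\mathbb S^1=\mathbb R/\mathbb Z$, and let $B(x,r)$ denote an open ball. Let $\mu$ be a probability measure on $\mathrm{Diff}^1_+(\mathbb S^1)$ with finite support $S$. A probability measure $\nu$ on $\mathbb S^1$ is *stationary* if $\nu=\sum_f\mu(f)f_*\nu$. It is *ergodic* if it is extremal among stationary measures.

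Stationarity gives Borel densities $\rho_f=df_*\nu/d\nu$ with $0\le\rho_f\le1/\mu(f)$ and $\sum_f\mu(f)\rho_f=1$ $\nu$-almost everywhere. The *Furstenberg entropy* and the *Lyapunov exponent* are
$$
h=h_{\rm F}(\mu,\nu)=\sum_f\mu(f)\int\rho_f\log\rho_f\,d\nu,
\qquad
\lambda=\sum_f\mu(f)\int\log f'\,d\nu .
$$
Logarithms are natural; the base does not affect $h/|\lambda|$.

**Theorem A.** *Let $\nu$ be an ergodic stationary measure such that $f_*\nu\ne\nu$ for some $f\in S$. Then $0<h\le-\lambda$, and*
$$
\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=\frac h{|\lambda|}\qquad\text{for $\nu$-almost every }x .
$$

This contains the main theorem of He, Jiao and Xu [HJX], which assumes in addition that the maps are $C^{1+\alpha}$ and preserve no common probability measure.

### Previous work

For projective actions of $\mathrm{SL}_2(\mathbb R)$, Ledrappier [L1] proved the formula with convergence in probability, and Hochman and Solomyak [HS] proved exact dimensionality. Feng and Hu [FH] treated conformal iterated function systems.

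The proof in [HJX] adapts that of [HS]. It rests on a structure theorem for the random walk, which uses theorems of Avila–Viana, Ruelle–Wilkinson and Malicet.

The simplest earlier proof I know is Mukherjee's [M]. He treats $C^1$ random walks with a logarithmic moment on closed manifolds, when all exponents are equal and negative. Together with Crauel's entropy inequality [C], his theorem implies Theorem A. See [M, §1.2] for related work of Lessa, Ledrappier–Lessa and Bezerra–Salcedo. Brown and Rodriguez Hertz [BRH] treat distinct negative exponents by Ledrappier–Young theory.

### What is new

The contribution of this paper is the proof; the statements are known.

The proofs in [HS], [HJX] and [M] estimate the mass of a small ball by a telescoping product of $n$ mass ratios. They must then show that these ratios, taken at varying points and scales, are close on average to Radon–Nikodym derivatives. This step remains when those proofs are specialised to finitely many circle maps. Our proof removes it.

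| Task | [HJX] | [M] | Here |
|---|---|---|---|
| Show $\lambda<0$ | invariance principle, quoted | Crauel's inequality, quoted | Step 2, applied to Lebesgue measure |
| Relate masses of balls to $h$ | differentiation theorem, maximal inequalities, Maker's theorem | Besicovitch covering and differentiation, a Maker argument | two first moments |
| Bound the mass of the pulled-back ball | structure theorem, hyperbolic times | a counting estimate | the same estimate, as a first moment |

The key point is Step 2. We replace $(\rho_f)$ by continuous functions $(q_f)$ that still satisfy $\sum_f\mu(f)q_f=1$. Their product along a random word has expectation $1$ at every point. It is nevertheless about $e^{hn}$ on a whole ball around the endpoint of the walk. That ball must therefore have mass at most about $e^{-hn}$, for any fixed probability measure.

The method is modelled on Algoet and Cover's sandwich proof of the Shannon–McMillan–Breiman theorem [AC], with continuous functions in place of their Markov approximations. The idea of deducing the invariance principle from a dimension estimate is Ledrappier's [L2].

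Section 2 is the complete proof of Theorem A. The later sections are supplements. Section 3 proves the two other dimension theorems of [HJX], and Section 4 removes the finite support assumption. We neither use nor reprove the structure theorem of [HJX] or its other applications.

## 2. Proof of Theorem A

### Set-up

Since $\nu$ is ergodic, the skew product $((\varphi_k)_{k\ge1},x)\mapsto((\varphi_{k+1})_{k\ge1},\varphi_1(x))$ preserves $\mu^{\mathbb N}\otimes\nu$ and is ergodic [V, Propositions 5.5 and 5.13]. Running its natural extension backwards gives a stationary ergodic sequence $(f_n,x_{n-1})_{n\ge1}$ such that
$$
x_{n-1}=f_n(x_n),\qquad (f_1,\dots,f_n,x_n)\text{ has law }\mu^n\otimes\nu .
$$
Put $w_n=(f_1,\dots,f_n)$ and $g_n=f_1\circ\dots\circ f_n$. Then $x_0=g_n(x_n)$ has law $\nu$.

For a family $u=(u_f)_{f\in S}$ of nonnegative functions on $\mathbb S^1$ and a word $w=(s_1,\dots,s_n)\in S^n$, put $g_w=s_1\circ\dots\circ s_n$ and
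$$
u_w(y)=u_{s_1}(y)\,u_{s_2}(s_1^{-1}y)\cdots u_{s_n}(s_{n-1}^{-1}\cdots s_1^{-1}y).
$$
Then $u_{w_n}(x_0)=\prod_{k=1}^n u_{f_k}(x_{k-1})$. If $\log u_{f_1}(x_0)$ is integrable, Birkhoff's theorem gives
$$
\frac1n\log u_{w_n}(x_0)\longrightarrow L(u):=\mathbb E\log u_{f_1}(x_0)\quad\text{almost surely.}\tag{1}
$$
The chain rule provides two examples.

- If $u_f=(f^{-1})'$, then $u_w=(g_w^{-1})'$ and $L(u)=-\lambda$. We write $\chi=-\lambda$.
- If $u_f=\rho_f$, then $\rho_w$ is a density of $(g_w)_*\nu$ with respect to $\nu$, and $L(\rho)=h$. Integrability holds because $\rho_f|\log\rho_f|$ is bounded.

We use the following fact three times:
$$
Z_n\ge0,\ \ \sup_n\mathbb EZ_n<\infty\quad\Longrightarrow\quad\text{almost surely, } Z_n\le n^2\text{ for all large }n.\tag{2}
$$
It holds because $\sum_n Z_n/n^2$ has finite expectation.

The only geometric input is a standard distortion estimate.

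**Lemma 1.** *Let $\varphi_1,\varphi_2,\dots$ belong to a finite subset of $\mathrm{Diff}^1_+(\mathbb S^1)$, and put $\Phi_k=\varphi_k\circ\dots\circ\varphi_1$. Suppose that $\limsup_k\frac1k\log\Phi_k'(x)<b$. Then there are $C,\delta>0$ such that, whenever $r\max(1,e^{bn})\le\delta$,*
$$
\Phi_k'\le Ce^{bk}\ \text{ on }B(x,r)\qquad(0\le k\le n).
$$

*Proof.* Choose $\varepsilon,C>0$ with $\Phi_k'(x)\le Ce^{(b-\varepsilon)k}$ for all $k\ge0$. Choose $\delta$ so that every $\log\varphi_j'$ varies by at most $\varepsilon$ between points at distance at most $C\delta$.

Suppose the bound holds for all indices $j<k$, and let $y\in B(x,r)$. Then $d(\Phi_jy,\Phi_jx)\le Ce^{bj}r\le C\delta$ for $j<k$. The chain rule gives $\Phi_k'(y)\le e^{\varepsilon k}\Phi_k'(x)\le Ce^{bk}$. ∎

Now fix $a>\max(\chi,0)$ and put
$$
B_n=B(x_0,e^{-an}).
$$

### Step 1. Continuous products are nearly constant on $B_n$

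*If the functions $u_f$ are continuous and positive, then almost surely*
$$
u_{w_n}(y)=e^{nL(u)+o(n)}\quad\text{uniformly for }y\in B_n.\tag{3}
$$

Apply Lemma 1 with $\varphi_k=f_k^{-1}$, $x=x_0$ and $\max(\chi,0)<b<a$. Its hypothesis holds almost surely by (1). For large $n$ we obtain
$$
d(g_k^{-1}y,x_k)\le Ce^{(b-a)n}\qquad(y\in B_n,\ 0\le k\le n).
$$
The right side tends to $0$. By uniform continuity of the functions $\log u_f$, we get $\log u_{w_n}(y)=\log u_{w_n}(x_0)+o(n)$ uniformly on $B_n$. Now (1) gives (3).

### Step 2. The upper bound on mass, and $\lambda<0$

*For every Borel probability measure $m$ on $\mathbb S^1$, almost surely*
$$
m(B_n)\le e^{-hn+o(n)}.\tag{4}
$$

Given $\varepsilon>0$, there are continuous positive functions $q_f$ with
$$
\sum_f\mu(f)q_f\equiv1,\qquad L(q)>h-\varepsilon.\tag{5}
$$
To find them, take continuous $v_f^j:\mathbb S^1\to[0,1/\mu(f)]$ converging $\nu$-almost everywhere to $\rho_f$ as $j\to\infty$, and set
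$$
q^j_f=\frac{v^j_f+\varepsilon}{\sum_s\mu(s)(v^j_s+\varepsilon)} .
$$
The functions $\log q_f^j$ are uniformly bounded and converge $\nu$-almost everywhere to $\log\frac{\rho_f+\varepsilon}{1+\varepsilon}$. Hence $\lim_jL(q^j)\ge h-\log(1+\varepsilon)>h-\varepsilon$, and $q=q^j$ works for large $j$.

Summing over the letters of $w$ from last to first gives $\sum_{w\in S^n}\mu^n(w)q_w(y)=1$ for every $y$. Therefore
$$
\mathbb E\int q_{w_n}\,dm=1 .
$$
By (2) and (3), almost surely, for large $n$,
$$
n^2\ \ge\ \int_{B_n}q_{w_n}\,dm\ \ge\ e^{(h-\varepsilon)n}\,m(B_n).
$$
Letting $\varepsilon\to0$ along a sequence proves (4).

Take $m$ to be Lebesgue measure. Then (4) says that $h\le a$. Since $a>\max(\chi,0)$ was arbitrary, $h\le\max(\chi,0)$. Some $\rho_f$ is not almost everywhere equal to $1$, so $h>0$ by the strict convexity of $t\log t$. Hence
$$
0<h\le\chi=-\lambda .
$$

### Step 3. The lower bound on mass

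*Almost surely*
$$
\nu(B_n)\ge e^{-(h+2(a-\chi))n+o(n)}.\tag{6}
$$

The pair $(w_n,x_0)$ has law $\mu^n(w)\rho_w(y)\,d\nu(y)$. In particular, $\rho_{w_n}(x_0)$ and $\nu(B_n)$ are almost surely positive. Cancelling $\rho_w(y)$ and using stationarity, we find
$$
\mathbb E\,\frac{\nu(g_n^{-1}B_n)}{\rho_{w_n}(x_0)\,\nu(B_n)}
\le\int\frac{\sum_w\mu^n(w)\,\nu\big(g_w^{-1}B(y,e^{-an})\big)}{\nu(B(y,e^{-an}))}\,d\nu(y)=1 .
$$
By (1) and (2), almost surely
$$
\nu(B_n)\ge e^{-hn+o(n)}\,\nu(g_n^{-1}B_n).\tag{7}
$$

By (3), $(g_n^{-1})'=e^{\chi n+o(n)}$ on $B_n$. So for large $n$,
$$
g_n^{-1}B_n\supset B(x_n,t_n),\qquad t_n=e^{-2(a-\chi)n}.
$$
Partition the circle into at most $2/t_n$ half-open arcs $A$ of length at most $t_n$. If $y\in A$, then $A\subset B(y,t_n)$. Since $x_n$ has law $\nu$,
$$
\mathbb E\,\frac{t_n}{\nu(B(x_n,t_n))}\le t_n\sum_{A:\,\nu(A)>0}\frac{\nu(A)}{\nu(A)}\le2 .
$$
By (2), almost surely $\nu(g_n^{-1}B_n)\ge t_n/n^2$ for large $n$. Together with (7), this proves (6).

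### Conclusion

Use (4) with $m=\nu$, and (6). Every small $r$ lies between two consecutive radii $e^{-a(n+1)}$ and $e^{-an}$, so almost surely
$$
\frac ha\le\liminf_{r\to0}\frac{\log\nu(B(x_0,r))}{\log r}
\le\limsup_{r\to0}\frac{\log\nu(B(x_0,r))}{\log r}\le\frac{h+2(a-\chi)}a .
$$
Let $a$ decrease to $\chi$ along a sequence. Since $x_0$ has law $\nu$, Theorem A follows. ∎

## 3. The formulas with random walk entropy

In this section $S\subset\mathrm{Diff}^{1+\alpha}_+(\mathbb S^1)$. Let $T$ be the semigroup and $G$ the group generated by $S$. The *random walk entropy* is $h_{\rm RW}=\lim_n\frac1nH(\mu^{*n})$, where $H$ is Shannon entropy. We use the Shannon theorem for random walks [KV, Theorem 2.1]: almost surely,
$$
-\tfrac1n\log\mu^{*n}(g_n)\longrightarrow h_{\rm RW}.\tag{8}
$$

**Theorem B** ([HJX]). *Let $I$ be $\mathbb S^1$ or a closed interval with $f(I)\subset I$ for all $f\in S$. Suppose that $I$ carries no $T$-invariant probability measure, and let $\nu$ be an ergodic stationary measure on $I$. Then $\lambda<0$, and at least one of the following holds.*

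1. *$\dim\nu=h_{\rm RW}/|\lambda|$.*
2. *There are a closed interval $J\subset I$ whose interior meets $\operatorname{supp}\nu$, and elements $\beta_j\ne\gamma_j$ of $T$, such that $\beta_j(J)\subset\gamma_j(I)$ and $\gamma_j^{-1}\beta_j\to\mathrm{id}$ in $C^1(J)$.*

The counting below follows the idea of Kaimanovich's entropy criterion [K]. Deroin [D] used entropy and distortion control in a related way to identify Poisson boundaries. The final pigeonhole argument is a shortened form of the one in [HJX].

*Proof.* Since $\nu$ is not invariant, Theorem A applies, whether or not $I=\mathbb S^1$. Thus $\lambda<0$ and $\dim\nu=h/|\lambda|>0$. In particular, $\nu$ has no atoms.

Let $x,\varphi_1,\varphi_2,\dots$ be independent, with $x$ of law $\nu$ and each $\varphi_k$ of law $\mu$. Put $\Phi_n=\varphi_n\circ\dots\circ\varphi_1$. The pairs $(\Phi_n,\Phi_nx)$ and $(g_n,x_0)$ have the same law $\pi_n(g,y)\,d\nu(y)$, where
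$$
\pi_n(g,y)=\mu^{*n}(g)\,\frac{dg_*\nu}{d\nu}(y)\le1 .
$$
By (1) and (8),
$$
-\tfrac1n\log\pi_n(\Phi_n,\Phi_nx)\longrightarrow h_{\rm RW}-h\quad\text{in probability.}\tag{9}
$$
So $h\le h_{\rm RW}$, and equality gives alternative 1. Otherwise fix $0<c<h_{\rm RW}-h$. We prove alternative 2.

*An interval with bounded distortion.* Apply Birkhoff's theorem and Lemma 1 with $\lambda<b<0$. Almost surely there are $C,\delta>0$ such that $\Phi_k'\le Ce^{bk}$ on $B(x,\delta)$ for all $k$. Let $M_0$ be a common $\alpha$-Hölder constant of the functions $\log f'$, $f\in S$. On any arc in $B(x,\delta)$ of length less than $1/2$, every $\log\Phi_n'$ has $\alpha$-Hölder constant at most $M_0\sum_{k\ge0}(Ce^{bk})^\alpha<\infty$.

Almost surely $x$ is also interior to $I$. So there are a positive integer $M$ and closed arcs $J,K$ with rational endpoints, with $J\subset\operatorname{int}K$, $K\subset I$ and $|K|<1/2$, such that $x\in J$ and every $\Phi_n$ lies in
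$$
\mathcal A=\{g\in T:\ |\log g'(y)-\log g'(z)|\le M|y-z|^\alpha\ \text{ for all }y,z\in K\}.
$$
There are countably many triples $(M,J,K)$. Fix one for which this event has probability $p>0$. Then $\nu(J)>0$, so the interior of $J$ meets $\operatorname{supp}\nu$. We identify $K$ with an interval of $\mathbb R$.

*Many images of $J$ share a point.* Put
$$
\mathcal A_n(y)=\{g\in\mathcal A\cap\operatorname{supp}\mu^{*n}:\ y\in g(J)\}.
$$
By (9), for large $n$,
$$
\frac p2\le\mathbb P\big(\Phi_n\in\mathcal A_n(\Phi_nx),\ \pi_n(\Phi_n,\Phi_nx)\le e^{-cn}\big)
\le e^{-cn}\int\#\mathcal A_n(y)\,d\nu(y).
$$
Hence $\#\mathcal A_n(y_n)\ge pe^{cn}/2$ for some point $y_n$.

*Pigeonhole.* Fix $0<\eta<1$ and a finite $(\eta/(3M))^{1/\alpha}$-dense subset $F$ of $K$. For $g\in\mathcal A_n(y_n)$, the vector
$$
\big(g^{-1}(y_n),\ (\log g'(z))_{z\in F}\big)
$$
has coordinates of size $O(n)$. These vectors lie in polynomially many cubes of side $\eta/3$. So for large $n$, two distinct elements $\beta,\gamma\in\mathcal A_n(y_n)$ have vectors in the same cube. Put $z_\beta=\beta^{-1}(y_n)$ and $z_\gamma=\gamma^{-1}(y_n)$, both in $J$. Then
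$$
|z_\beta-z_\gamma|\le\eta,\qquad|\log\beta'-\log\gamma'|\le\eta\ \text{ on }K .
$$

Lift $\beta,\gamma$ to $\mathbb R$ so that $\beta(z_\beta)=\gamma(z_\gamma)$, and put $\ell=\min_K\gamma'$. On $K$ we have $\gamma'\le e^M\ell$ and $|\beta'-\gamma'|\le2\eta e^M\ell$. Therefore, for $z\in J$,
$$
|\beta(z)-\gamma(z)|\le|\gamma(z_\gamma)-\gamma(z_\beta)|+2\eta e^M\ell\le\theta\ell,
\qquad\theta:=3e^M\eta .
$$
For small $\eta$, the interval $[z-\theta,z+\theta]$ lies in $K$ for every $z\in J$, and its image under $\gamma$ contains $\beta(z)$. Thus $\beta(J)\subset\gamma(K)\subset\gamma(I)$, and for $z\in J$,
$$
|\gamma^{-1}\beta(z)-z|\le\theta,\qquad
|\log(\gamma^{-1}\beta)'(z)|=|\log\beta'(z)-\log\gamma'(\gamma^{-1}\beta z)|\le\eta+M\theta^\alpha .
$$
Letting $\eta\to0$ gives alternative 2. ∎

If $G$ preserves no probability measure, it has no finite orbit, and so it has a unique minimal set $\Lambda$ [N, Theorem 2.1.1]. The group is *locally discrete* if no sequence of pairwise distinct elements converges to the identity in $C^1$ on an open interval meeting $\Lambda$.

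**Theorem C** ([HJX]). *Suppose that $G$ preserves no probability measure and is locally discrete. Then $h_{\rm F}(\mu,\nu)=h_{\rm RW}$ for every stationary measure $\nu$. Every ergodic stationary measure has exact dimension $h_{\rm RW}/|\lambda|$.*

*Proof.* First let $\nu$ be ergodic. As in [HJX], we have $\operatorname{supp}\nu\subset\Lambda$. Otherwise the components $U$ of $\mathbb S^1\setminus\Lambda$ of maximal measure form a finite nonempty family. The identity $\nu(U)=\sum_f\mu(f)\nu(f^{-1}U)$ shows that $G$ permutes this family. Their endpoints then form a finite invariant set, which is impossible.

Suppose alternative 2 of Theorem B holds with $I=\mathbb S^1$. By local discreteness, the nontrivial elements $\gamma_j^{-1}\beta_j$ take only finitely many values, so one of them is the identity on $J$. A nontrivial orientation-preserving circle homeomorphism with a fixed point has infinite order. The powers of this element therefore contradict local discreteness. So alternative 1 holds, and $h=h_{\rm RW}$ by Theorem A.

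For general $\nu$, take its ergodic decomposition $\nu=\int\sigma\,dP(\sigma)$. Consider the Borel map
$$
\tau(y)=\lim_n\frac1n\sum_{k<n}\mu^{*k}*\delta_y,
$$
defined where the weak limit exists. By Birkhoff's theorem, each ergodic $\sigma$ is carried by $\tau^{-1}(\sigma)$. So is $f_*\sigma$ for $f\in S$, since $f_*\sigma\ll\sigma$.

Restricting $f_*\nu=\rho_f\nu$ to $\tau^{-1}(D)$ gives $\int_Df_*\sigma\,dP=\int_D\rho_f\sigma\,dP$ for every Borel set $D$ of measures. Hence $f_*\sigma=\rho_f\sigma$ for almost every $\sigma$, and
$$
h_{\rm F}(\mu,\nu)=\int h_{\rm F}(\mu,\sigma)\,dP(\sigma)=h_{\rm RW}.\qquad∎
$$

## 4. Infinite support

The simplification does not depend on finite support. It also works under the moment condition of [M].

**Proposition D.** *The conclusion of Theorem A holds for every Borel probability measure $\mu$ on $\mathrm{Diff}^1_+(\mathbb S^1)$ with $\int\|\log f'\|_\infty\,d\mu<\infty$, and every ergodic stationary $\nu$ with $\mu\{f:f_*\nu\ne\nu\}>0$.*

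*Proof.* Here $h$ is the relative entropy of the law of $(f_1,x_0)$ with respect to $\mu\otimes\nu$. A priori it lies in $(0,\infty]$. Follow Section 2 with integrals in place of sums over words, and with two changes.

*Step 1.* Use families $u$ for which $\log u_f(y)$ is jointly continuous and $\|\log u_f\|_\infty$ is $\mu$-integrable. The family $(f^{-1})'$ is one of these. Let $\omega_t(f)$ be the modulus of continuity of $\log u_f$ at scale $t$. By dominated convergence and the law of large numbers, for every $\varepsilon>0$ there is $t>0$ such that almost surely
$$
\sum_{j\le k}\omega_t(f_j)\le\varepsilon k+C'\qquad\text{for all }k\ge0,
$$
with a finite random constant $C'$. This bound replaces uniform continuity in Lemma 1 and in Step 1. In the lemma, choose $C$ with $\Phi_k'(x)\le Ce^{(b-\varepsilon)k-C'}$, and take $\delta=t/C$.

*Step 2.* The Donsker–Varadhan formula [DE, Lemma 1.4.3] states that
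$$
h=\sup_\psi\Big(\mathbb E\,\psi(f_1,x_0)-\log\iint e^\psi\,d\mu\,d\nu\Big),
$$
where $\psi$ ranges over bounded continuous functions. Put
$$
q_f(y)=\frac{e^{\psi(f,y)}}{\int e^{\psi(s,y)}\,d\mu(s)} .
$$
Then $\log q$ is bounded and continuous, and $\int q_f\,d\mu(f)\equiv1$. By Jensen's inequality, $L(q)$ is at least the expression in parentheses. Use these families in place of (5).

With Lebesgue measure, the argument of Step 2 gives $L(q)\le a$ for each such $q$. Hence $0<h\le\chi<\infty$, and (4) follows as before. Since $h$ is finite, a jointly measurable density $\rho_f(y)$ exists and $\log\rho_{f_1}(x_0)$ is integrable. Step 3 and the conclusion are unchanged. ∎
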